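# Near-group categories and a character identity

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a short proof of Siehler's theorem that the near-group fusion rule $(G,|G|-1)$ admits a monoidal structure exactly when $G$ is the multiplicative group of a finite field. Computing one character in two ways gives an identity, and five substitutions in that identity turn it into the associative law for an addition on $\widehat G\cup\{0\}$. The proof of necessity works over any ground ring and assumes neither duality nor commutativity of $G$.

**AMS Classification** 18D10

## 1 Introduction and results

Our categories are additive and linear over a nonzero commutative *ground ring* $R$.

*Finite semisimple* means that each object is a finite direct sum of objects from a finite list of simples, where $\hom(s,s)=R$ and $\hom(s,t)=0$ for distinct simples $s,t$.

*Monoidal* means that there is a bilinear tensor product with a unit object $1$ and coherent associativity and unit isomorphisms.

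Let $G$ be a finite group of order $n$. Following Siehler [Si], such a category has the *near-group fusion rule* $(G,k)$ if its simples are the elements of $G$ and one further object $m$, the unit is $1\in G$, and
$$g\otimes h\cong gh,\qquad g\otimes m\cong m\cong m\otimes g,\qquad m\otimes m\cong km\oplus\bigoplus_{g\in G}g .$$
The case $k=0$ belongs to [TY], and as in [Si] we take $k\ge1$. We prove the following two theorems of [Si], of which the second is the main one.

**1.1 Theorem** (Order control) *If $G$ is abelian and $(G,k)$ admits a monoidal structure, then $n\le k+1$.*

**1.2 Theorem** (Existence) *Let $G$ be any group of order $n=k+1$. Then $(G,k)$ admits a monoidal structure if and only if $G$ is the multiplicative group of a finite field, that is, cyclic of order $p^\alpha-1$.*

*More precisely, a structure over any ground ring $R$ forces $G$ to have this form and $n$ to be invertible in $R$. Conversely, for such $G$ there is a symmetric structure with duality over every $\mathbb Z[1/n,\exp(2\pi i/n)]$-algebra.*

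Commutativity of $G$ is an implicit assumption in [Si]. Izumi pointed this out, and his examples with extra-special 2-groups show that 1.1 fails without it [I, Theorem 1.1].

Siehler proves necessity in 1.2 by reducing the pentagon equations entry by entry, extracting a permutation of $G\setminus\{1\}$, and building a field from it. For cyclic $G$ over $\mathbb C$, Etingof, Gelaki and Ostrik [EGO, Corollary 7.4] pass instead to a pointed Morita dual and use Frobenius groups; they also classify the categories. Nikshych and Ostrik [O, Theorem A.14] reach arbitrary $G$ over $\mathbb C$ by first finding a Lagrangian subcategory of the Drinfeld center. The unitary case is treated with Cuntz algebras in [EG] and [I].

The present proof needs no associativity matrices, Morita theory, centers or permutation groups. Its tools are Mac Lane's strictness theorem and basic character theory. Several ingredients have earlier sources:

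- The three actions of $G$ in section 2 are, up to conventions, Siehler's $\gamma_1,\gamma_2,\gamma_3$, and 3.3 is a form of his coprimality argument [Si, 4.4].
- The one-variable computations in 4.2 and section 5 have precedents in [I, section 3] and [EG, Theorem 2].
- The last step, 4.4, follows the pattern of Snowden's recovery of a field from its Jacobi sums by Fourier inversion [Sn]. He starts with an abelian group and assumes a symmetry and a convolution identity in addition to a cocycle identity.

The contribution here is that the single identity $(*)$ of 3.2 suffices. The key is the divisibility argument in 4.3.

Section 2 sets up notation, section 3 derives the identity, and section 4 finds the field. Theorem 1.1 is not needed for 1.2 and is proved in section 5.

## 2 Notation for group actions on hom sets

Suppose $(G,k)$ has a monoidal structure. Tensoring all hom sets with the algebraic closure $K$ of a residue field of $R$ preserves the fusion rule, so we work over $K$. Every monoidal category is monoidally equivalent to a strict one [Mac, XI.3], so we assume strictness. The name of an object also denotes its identity morphism.

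For $a,b\in G$, a *crossing of type $(a,b)$ from $x$ to $x'$* is an isomorphism $\phi\colon a\otimes x\to x'\otimes b$. Let $\psi$ be a crossing of the same type from $y$ to $y'$. The *transport* of $v\colon x\to y$ is the morphism $v'\colon x'\to y'$ determined by
$$v'\otimes b=\psi\,(a\otimes v)\,\phi^{-1}.$$
Tensoring with $a$ or $b$ is an equivalence, so transport is a well-defined linear bijection.

Crossings can be combined in two ways.

- If $\phi$ has type $(a,b)$ from $x$ to $x'$ and $\psi$ has type $(b,c)$ from $y$ to $y'$, then $\phi*\psi=(x'\otimes\psi)(\phi\otimes y)$ has type $(a,c)$ from $x\otimes y$ to $x'\otimes y'$. This operation is associative.
- If $\phi,\tilde\phi$ have types $(a,b),(\tilde a,\tilde b)$ from $x$ to itself, then $\phi\bullet\tilde\phi=(\phi\otimes\tilde b)(a\otimes\tilde\phi)$ has type $(a\tilde a,b\tilde b)$. Here we identify $g\otimes h$ with $gh$ by fixed isomorphisms, which are identities when $g$ or $h$ is $1$.

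**2.1 Lemma**

(i) *Transport preserves identities and composites, when one crossing is used for each object.*

(ii) *With $*$ used on tensor products, $(v\otimes w)'=v'\otimes w'$.*

(iii) *Transport along $\bullet$-products is the composite of the two transports, and*
$$(\phi*\psi)\bullet(\tilde\phi*\tilde\psi)=(\phi\bullet\tilde\phi)*(\psi\bullet\tilde\psi).$$

**Proof** Part (i) is immediate. For (ii), let $v\colon x_1\to y_1$ and $w\colon x_2\to y_2$, with crossings $\phi_i$ on $x_i$ and $\psi_i$ on $y_i$. Then
$$(\psi_1*\psi_2)(a\otimes v\otimes w)=(y_1'\otimes\psi_2)(v'\otimes b\otimes w)(\phi_1\otimes x_2)=(v'\otimes w'\otimes c)(\phi_1*\phi_2).$$
In (iii) the fixed identifications play no role, since they cancel in transport and in the middle of a $*$-product. The first claim is the definition of transport applied twice. In the second, both sides equal $(x\otimes\psi\otimes\tilde c)(\phi\otimes\tilde\psi)(a\otimes\tilde\phi\otimes y)$. ∎

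### 2.2 The operators $T$

For each type $(a,b)$ there is a crossing $\phi_{a,b}$ from $m$ to itself, unique up to a scalar. Choose these so that $\phi_{1,1}$ is the identity and $\phi_{a,b}=\phi_{1,b}\bullet\phi_{a,1}$. Put
$$V=\hom(m,m\otimes m),\qquad W=\hom(m,m\otimes m\otimes m),$$
so that $\dim V=k$. Define

- $T(a,b,c)$ on $V$ as transport along $\phi_{a,c}$ and $\phi_{a,b}*\phi_{b,c}$;
- $T(a,b,c,d)$ on $W$ as transport along $\phi_{a,d}$ and $\phi_{a,b}*\phi_{b,c}*\phi_{c,d}$.

By 2.1(iii) these are projective representations of $G^3$ and $G^4$, and
$$T(a,b,c)=T(1,1,c)\,T(1,b,1)\,T(a,1,1).\tag{1}$$
The operators $T(a,1,1)$ form an ordinary representation of $G$: the crossing $\phi_{a,1}$ occurs once on the source and once on the target, so the scalar ambiguity cancels. The same holds for $T(1,1,c)$ and $T(a,1,1,1)$.

The operator $T(1,b,1)$ is composition with the automorphism $u_b=\phi_{1,b}*\phi_{b,1}$ of $m\otimes m$, and $u_bu_{\tilde b}$ is a multiple of $u_{b\tilde b}$. Let $e$ span $\hom(1,m\otimes m)$, and rescale each $\phi_{1,b}$ so that $u_be=e$. Then $u_bu_{\tilde b}=u_{b\tilde b}$, so $T(1,b,1)$ is an ordinary representation too.

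**2.3 Lemma** *There are two decompositions*
$$W=W_m\oplus\bigoplus_{h\in G}W_h=W'_m\oplus\bigoplus_{h\in G}W'_h,$$
*in which $W_h,W'_h$ are lines and $W_m,W'_m$ are copies of $V\otimes V$, with these properties.*

(a) *$T(a,b,c,d)$ acts on $W_m$ as $T(a,b,c)\otimes T(a,c,d)$ and sends $W_h$ to $W_{ahc^{-1}}$. Each $T(1,b,1,d)$ is the identity on $W_1$.*

(b) *$T(a,b,c,d)$ acts on $W'_m$ as $T(b,c,d)\otimes T(a,b,d)$ and sends $W'_h$ to $W'_{bhd^{-1}}$. Each $T(a,1,c,1)$ is the identity on $W'_1$.*

**Proof** Split the product of the first two $m$'s into simples $s$. This writes $W$ as the direct sum of the spaces
$$W_s=\hom(s,m\otimes m)\otimes\hom(m,s\otimes m),$$
embedded by $v\otimes w\mapsto(v\otimes m)w$. On $s$ use the crossing $\phi_{a,c}$ if $s=m$, and any crossing of type $(a,c)$ from $h$ to $ahc^{-1}$ if $s=h\in G$. By 2.1, $T(a,b,c,d)$ sends $(v\otimes m)w$ to $(v'\otimes m)w'$. This gives the first sentence of (a).

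For the second, take $a=c=1$, $s=1$, $v=e$, $w=\mathrm{id}_m$, and the identity crossing on $s$. Then $v'=u_be=e$ and $w'=w$.

Part (b) is obtained in the same way from the last two $m$'s, using the elements $(m\otimes v)w$ and crossings of type $(b,d)$ on $s$. ∎

## 3 A character identity and proof of Theorem 1.2

Throughout sections 3 and 4, $n=k+1$.

### 3.1 Proof of Theorem 1.2: sufficiency

This is the affine group example of [Si, 4.1], in its familiar graded form. Let $F$ be a field with $n+1$ elements and $R$ a $\mathbb Z[1/n,\exp(2\pi i/n)]$-algebra. Consider $F$-graded $R$-modules $M$ with an action of $F^\times$ such that $tM_x=M_{tx}$. Morphisms preserve the grading and the action. Tensor over $R$, adding degrees and acting diagonally.

Each of the $n$ complex characters of $F^\times$ gives a rank one object in degree $0$. These multiply as the group $\widehat{F^\times}\cong F^\times$, and there are no nonzero morphisms between distinct ones. Let $m$ have basis $v_x$ for $x\in F^\times$, with $v_x$ in degree $x$ and $tv_x=v_{tx}$.

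Objects with $M_0=0$, and morphisms between them, are determined by their parts of degree $1$. So $\hom(m,m)=R$, and tensoring with a character fixes $m$ up to isomorphism. In $m\otimes m$, the degree $0$ part has basis $v_x\otimes v_{-x}$. It is the regular representation, hence the sum of all the characters. The degree $1$ part has basis $v_x\otimes v_{1-x}$ with $x\ne0,1$, so it has rank $k$.

Finite direct sums of these objects therefore realize $(F^\times,k)$. The usual symmetry and duality of free modules supply the remaining structure. ∎

For necessity, let $\kappa(a,c)$ be the number of $h\in G$ with $h^{-1}ah=c$.

**3.2 Intermediate Theorem** *If $(G,k)$ admits a monoidal structure, there are a complex character $f$ of $G^3$ of degree $k$ and a linear character $\omega$ of $G$ such that, for all $a,b,c,d\in G$,*
$$f(a,b,c)\,f(a,c,d)+\kappa(a,c)\,\omega(a)=f(b,c,d)\,f(a,b,d)+\kappa(b,d)\,\omega(b).\tag{$*$}$$

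For example, when $G$ has order $2$ and nontrivial character $\chi$, the identity is solved by $f(a,b,c)=\chi(abc)$ and $\omega=1$.

We need two preliminary facts. The second matters only in positive characteristic.

**3.3 Lemma** *The operators $T$ are ordinary representations of $G^3$ on $V$ and of $G^4$ on $W$.*

**Proof** Take $A$ and $B$ from two different families among $T(a,1,1)$, $T(1,b,1)$, $T(1,1,c)$. Since $T$ is projective, $ABA^{-1}=\lambda B$ for a scalar $\lambda$. Taking $n$-th powers gives $\lambda^n=1$, and taking determinants gives $\lambda^k=1$. Thus $\lambda=1$, and (1) proves the claim for $V$. The projective representation on $W$ is then ordinary on the nonzero subspace $W_m$, hence on all of $W$. ∎

**3.4 Lemma** *The characteristic of $K$ does not divide $n$.*

**Proof** Otherwise some $g\in G$ has order $\ell=\operatorname{char}K$. Then $L=T(g,1,1)$ and $T(g,1,1,1)$ are unipotent. Let $r$ be the dimension of the fixed space of $L$.

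By 2.3(b), $T(g,1,1,1)$ acts as $1\otimes L$ on $W'_m$ and preserves each line $W'_h$. Its fixed space therefore has dimension $kr+n$.

By 2.3(a), it acts as $L\otimes L$ on $W_m$ and permutes the lines $W_h$ freely. The operator $L\otimes L$ is block triangular with $k$ diagonal blocks equal to $L$. So the fixed space has dimension at most $kr+n/\ell$, a contradiction. ∎

Since the residue field was arbitrary, $n$ is invertible in $R$.

### 3.5 Proof of intermediate theorem 3.2

Identify the $n$-th roots of unity in $K$ with those in $\mathbb C$ by a group isomorphism, and form characters by adding eigenvalues in $\mathbb C$. For a group whose order is invertible in $K$, a function obtained this way is the character of a complex representation [Se, 15.5 and 18.1]. Let $f$ be the character of $V$.

By 2.3(a), $W_m$ has character $f(a,b,c)f(a,c,d)$. The lines $W_h$ are permuted transitively, and the stabilizer of $W_1$ consists of the elements $(a,b,a,d)$. It acts on $W_1$ by a linear character $\omega(a)$ depending only on $a$. So $\bigoplus_hW_h$ is an induced representation, with character $\kappa(a,c)\omega(a)$. The left side of $(*)$ is thus the character of $W$.

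By 2.3(b), the same character equals the right side of $(*)$, with some linear character $\omega'$ in place of $\omega$. Setting $a=b=c=d$ shows that $\omega'=\omega$. ∎

## 4 Groups that support an $f$

The category plays no further part in the proof of 1.2, which is completed by the following result.

**4.1 Theorem** *Let $G$ have order $n=k+1\ge2$, and suppose that $f$ and $\omega$ are as in 3.2. Then $G$ is isomorphic to the multiplicative group of a field.*

**4.2 Lemma** *If $g\ne1$, then $f(g,1,1)=f(1,g,1)=-1$.*

**Proof** At $(g,1,1,1)$, the identity $(*)$ reads
$$f(g,1,1)^2=kf(g,1,1)+n.$$
The roots are $n$ and $-1$, and $|f|\le k$ excludes $n$. At $(1,g,1,1)$ it then reads $kf(1,g,1)+n=-f(1,g,1)$. ∎

**4.3 Lemma** *The group $G$ is abelian, $\omega=1$, and $f(g,g,g)=\pm k$ for every $g$.*

**Proof** Fix $g\ne1$, with centralizer $C(g)$, and put
$$P=f(g,g,1),\qquad Q=f(g,1,g),\qquad D=f(g,g,g),\qquad \zeta=|C(g)|\,\omega(g).$$
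Evaluate $(*)$ at $(g,g,g,1)$, $(g,g,1,g)$ and $(g,1,g,1)$, using 4.2 in the last case:
$$P(P-D)=\zeta,\qquad Q(P-D)=\zeta,\qquad PQ+\zeta=n+1 .$$
As $\zeta\ne0$, we get $P=Q$ and $P^2+\zeta=n+1$.

In the ring of algebraic integers, $P$ divides $\zeta$, and $\zeta$ divides $n$. But $P$ also divides $P^2+\zeta=n+1$. Hence $P$ is a unit, and so is $P^2=n+1-\zeta$.

All Galois conjugates of $\zeta$ have modulus at most $n$. If $\zeta\ne n$, then every conjugate of $n+1-\zeta$ has modulus greater than $1$, which is impossible for a unit. So $\zeta=n$, meaning that $g$ is central and $\omega(g)=1$. Finally, $P=\pm1$ and $D=P-n/P=-kP$. ∎

### 4.4 Proof of 4.1

Let $X=\widehat G$. Since $G$ is abelian, $f$ is a sum of $k$ linear characters $(\alpha,\beta,\gamma)\in X^3$, which we call its *constituents*. By 4.2, $f(1,\cdot,1)$ is the regular character minus the trivial one. So the middle entry $\beta$ runs exactly once through $X\setminus\{1\}$.

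A sum of $k$ roots of unity equals $\pm k$ only if all its terms equal that sign. By 4.3, therefore, $\alpha\beta\gamma$ is the same character $\eta$ for all constituents, and $\eta^2=1$.

For $x,y,z\in X$ write
$$[x,y;z]=(x/z,\ \eta y/x,\ z/y).$$
The entries of this triple have product $\eta$. If $y\ne\eta x$, exactly one constituent has middle entry $\eta y/x$, and it equals $[x,y;z]$ for exactly one $z$. If $y=\eta x$, there is no such constituent. We may thus define an addition on $F=X\cup\{0\}$ by making $0$ neutral and setting
$$x+y=z\quad\text{if $[x,y;z]$ is a constituent},\qquad x+\eta x=0 .$$
Extend multiplication by $0\cdot x=x\cdot0=0$. It distributes over addition because $[wx,wy;wz]=[x,y;z]$.

To prove associativity, take $x,y,z,s\in X$. We count the occurrences on each side of $(*)$ of the linear character
$$\theta=(x/s,\ \eta y/x,\ \eta z/y,\ s/z)\in X^4 .$$

**Left side** Two constituents $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$ contribute $(\alpha\alpha',\beta,\gamma\beta',\gamma')$ to $f(a,b,c)f(a,c,d)$. Put $t=x/\alpha$. The contribution is $\theta$ exactly when the two constituents are $[x,y;t]$ and $[t,z;s]$, that is, when $x+y=t$ and $t+z=s$.

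The term $\kappa(a,c)$ is the sum of the characters $(\alpha,1,\alpha^{-1},1)$ over $\alpha\in X$. It contains $\theta$ exactly when $y=\eta x$ and $z=s$, that is, when $x+y=0$ and $0+z=s$.

Altogether, $\theta$ occurs on the left if and only if $(x+y)+z=s$.

**Right side** Two constituents contribute $(\alpha',\alpha\beta',\beta,\gamma\gamma')$ to $f(b,c,d)f(a,b,d)$. Put $t=y/\alpha$. The contribution is $\theta$ exactly when they are $[y,z;t]$ and $[x,t;s]$.

The term $\kappa(b,d)$ is the sum of the characters $(1,\alpha,1,\alpha^{-1})$. It contains $\theta$ exactly when $z=\eta y$ and $x=s$.

Altogether, $\theta$ occurs on the right if and only if $x+(y+z)=s$.

So if either of $(x+y)+z$ and $x+(y+z)$ is nonzero, the two agree, and otherwise both are $0$. Associativity is trivial when an argument is $0$. Hence $(F,+)$ is a group. Its inversion map $x\mapsto\eta x$ is additive by distributivity, so the group is abelian. Thus $F$ is a field, and $F^\times=\widehat G\cong G$. ∎

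Together, 3.1, 3.2, 3.4 and 4.1 prove Theorem 1.2.

**Remark** Every constituent is $[x,y;1]$ for a unique pair $x,y$. So, up to sign, $f$ is a Jacobi sum of the field just constructed:
$$f(a,b,c)=\eta(b)\sum_{\substack{x+y=1\\ x,y\ne0}}x(ab^{-1})\,y(bc^{-1}).$$

## 5 The abelian case: order control

Here $G$ is abelian and $k\ge1$ is arbitrary. We use only section 2.

### 5.1 Proof of Theorem 1.1

Let $G$ act on $V$ and $W$ by $T(a,1,1)$ and $T(a,1,1,1)$. Since $T$ is projective,
$$T(a,1,1,1)\,T(1,1,1,d)=\beta_d(a)\,T(1,1,1,d)\,T(a,1,1,1)$$
for scalars $\beta_d(a)$, which are multiplicative in both $a$ and $d$. The characters $\beta_d$ form a group $B$.

Restricting this relation to $W_m$ shows that $T(a,1,1)$ and $T(1,1,d)$ commute up to the same scalar. Hence $V\cong\beta\otimes V$ for all $\beta\in B$. Also, $G$ acts trivially on $W'_1$, and so acts by $\beta_d$ on $T(1,1,1,d)W'_1=W'_{d^{-1}}$. Lemma 2.3 now gives an isomorphism of $G$-modules
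$$(V\otimes V)\oplus K[G]\ \cong\ kV\oplus\bigoplus_{d\in G}\beta_d.\tag{2}$$

We may suppose that $k<n$. The algebra $K[G]$ is commutative, so its indecomposable summands are pairwise nonisomorphic. Since $\dim V<n$, one of them is not a summand of $V$. By (2) and the Krull–Schmidt theorem, it is a member of $B$. A one-dimensional projective $K[G]$-module exists only if $n\ne0$ in $K$, so all modules in (2) are sums of characters.

Now $V$ omits one member of $B$, and therefore omits them all. By (2), it contains every character outside $B$. Put $r=|B|$; then $r<n$ because $V\neq0$. The trivial character occurs at least $(n-r)+1$ times on the left of (2), and exactly $n/r$ times on the right. This rearranges to $(r-1)(n-r)\le0$. Hence $r=1$, and $k=\dim V\ge n-1$. ∎
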